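# Liouville-Arnold Integrability under Cone Potentials: Global Normal Form and Sharp Thresholds

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Particles that repel one another on a line fly apart, and their limiting velocities are natural candidates for a complete set of first integrals. Gorni and Zampieri [GZ] turned this idea into a theorem for several classes of cone potentials. In this note we show that integrability and reduction to normal form need none of their assumptions on decay, convexity or angles. We also enlarge the class in which the asymptotic velocities serve as the integrals, and we find its exact limits for inverse-power potentials.

Section 2 gives examples and Section 3 compares them with the literature. The results are stated in Section 4 and proved in Sections 5–7.

Consider the system
$$\dot q=p,\qquad \dot p=-\nabla\mathcal V(q),\qquad H=\tfrac12|p|^2+\mathcal V(q),\tag{1.1}$$
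with $q$ in an open set $\operatorname{dom}\mathcal V\subset\mathbb R^n$. Suppose that $\mathcal V$ is bounded below and that its sublevel sets are closed in $\mathbb R^n$. Then speeds are bounded and the flow $\Phi^t$ is complete.

We call $\mathcal V$ a *cone potential* if all forces lie in a closed convex cone $\mathcal C$ that is *proper*, that is, contains no line. The dual cone $\mathcal D=\{w: w\cdot v\ge0\ \ \forall v\in\mathcal C\}$ then has nonempty interior $\mathcal D^\circ$. Since $p(t)\cdot w$ is monotone for $w\in\mathcal D$, the *asymptotic velocity* $p_\infty=\lim_{t\to+\infty}p(t)$ exists. An orbit is *regular* if $p_\infty\in\mathcal D^\circ$, and $\mathcal M$ denotes the set of regular initial data.

The system is *integrable via asymptotic velocities* if the components of $p_\infty$ are smooth, independent and in involution on the whole phase space. When $p_\infty$ takes its values in $\mathcal D$, this forces every orbit to be regular, because a submersion is an open map [GZ3].

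The main result of [GZ], Theorem 4.8 there, gives such integrability in two settings. The first consists of certain potentials whose cone is at most $\pi/2$ wide. The second consists of finite sums
$$\mathcal V(q)=\sum_{\alpha=1}^N f_\alpha(q\cdot v_\alpha)\tag{1.2}$$
in which no two $v_\alpha$ form an obtuse angle, or the $f_\alpha$ are proportional, or the $f_\alpha$ are integrable at infinity. For short-range potentials the theorem also gives the normal form
$$\dot P=0,\qquad \dot Q=P.\tag{1.3}$$

Our results have three parts.

**I.** Every cone potential without equilibria, whose sublevel sets lie in translates of $\mathcal D$, has the global normal form (1.3). The transformation is analytic if $\mathcal V$ is. The integrals are read off at a turning point of the orbit, so irregular orbits are no obstacle.

**II.** For finite sums, a single condition makes all orbits regular. It contains the three alternatives above and covers mixtures of different long-range terms.

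**III.** For inverse powers there are two sharp thresholds. A term with exponent $s$ can prevent a term with exponent $r$ from producing linear separation only if $s\le r/(r+2)$. It can do so on a set of positive measure only if also $s\le1/2$.

## 2. Examples

Here $c_\alpha>0$, and the nonzero vectors $v_\alpha$ generate a proper cone.

**a) Arbitrary finite sums.** Let each $f_\alpha$ be analytic on $\mathbb R$ or on $]0,+\infty[$, with negative derivative and range $]0,+\infty[$. Then (1.2) is analytically integrable and has the normal form (1.3). Exponentials, powers and logarithms may be mixed freely.

**b) Inverse powers.** Let
$$\mathcal V(q)=\sum_{\alpha=1}^N \frac{c_\alpha}{(q\cdot v_\alpha)^{r_\alpha}},\qquad r_\alpha>0,\quad q\in\mathcal D^\circ .\tag{2.1}$$
The system is analytically integrable via asymptotic velocities if
$$r_\beta>\frac{r_\alpha}{r_\alpha+2}\qquad\text{whenever } v_\alpha\cdot v_\beta<0.\tag{2.2}$$
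This includes cases b1), b2), b3) of [GZ]. It also holds for any exponents $r_\alpha\ge1$, and for any exponents in an interval $]r/(r+2),r]$. Even without (2.2), almost every orbit is regular if all exponents exceed $1/2$.

**c) Three particles on the line.** For
$$\mathcal V=(q_2-q_1)^{-r}+(q_3-q_2)^{-s},\qquad 0<s\le r,$$
the classification is complete:

| Exponents | Irregular initial data |
|---|---|
| $s>r/(r+2)$ | none |
| $1/2<s\le r/(r+2)$ | a nonempty set of measure zero |
| $s\le\min\{1/2,\ r/(r+2)\}$ | a set with nonempty interior |

By a), the system is analytically integrable in all three cases.

**d) Inverse logarithms.** Take $f_\alpha(x)=c_\alpha(\ln(1+x))^{-\rho_\alpha}$ with $\rho_\alpha>0$. The system is $C^\infty$-integrable via asymptotic velocities if $\rho_\alpha<2\rho_\beta$ whenever $v_\alpha\cdot v_\beta<0$.

## 3. Related papers

Cone potentials, and the conjecture that they are integrable, are due to Gutkin [Gu1]. Oliva and Castilla [OC] treated exponentially decaying finite sums. The results surveyed in [GZ] are proved in [GZ1,2,3], and related regularity results are due to Gutkin [Gu2] and Hubacher [Hu]. Moauro, Negrini and Oliva [MNO] obtained analytic integrability for exponentials and inverse powers, relying on the regularity results of [GZ3]. These are the strongest global results for cone potentials that we know.

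Irregular orbits were exhibited in [Hu] and in [GZ3, Section 5], by opposing exponentials to a term decaying like $x^{-1/2}$ and $x^{-1}$ respectively. In view of such examples, [GZ3] expected little room for extension among finite sums. We know of no earlier necessary and sufficient condition.

Yafaev [Y] found a quantum counterpart of the trapping in Section 7. In his example a long-range repulsion with exponent below $1/2$ jams one particle against another and opens new scattering channels. The scale $t^{2/(r+2)}$, which our first threshold compares with $t^{1-s}$, is familiar from Dereziński's work on long-range scattering; see [DG].

Smoothness of $p_\infty$ near regular orbits is well understood [He], [DG], [FKM]. Proposition 4.5 is a variant of those results, included for completeness.

Straightening a flow along a cross-section is classical, and Féjoz, Knauf and Montgomery [FKM] construct a section for the free region of the $n$-body problem. The point of Theorem 4.3 is that here a hyperplane is a section for the entire phase space and carries explicit Darboux coordinates. The resulting integrals, like the asymptotic velocities, are defined through the flow. We make no claim about algebraic integrals.

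## 4. Statements of Results

The potential is of class $C^{m+1}$ with $1\le m\le\infty$. It is always bounded below, with sublevel sets closed in $\mathbb R^n$, as in [GZ3]. We begin with part I.

**Hypotheses 4.1.** *There is a unit vector $b$ such that:*

1. *for all $E,c\in\mathbb R$,*
$$\inf\{-\nabla\mathcal V(q)\cdot b\ :\ \mathcal V(q)\le E,\ q\cdot b\le c\}>0;\tag{4.1}$$
2. *every line parallel to $b$ meets $\operatorname{dom}\mathcal V$, and $\mathcal V(q+\lambda b)\to0$ as $\lambda\to+\infty$.*

**Hypotheses 4.2.** *$\mathcal V$ is a cone potential with $\inf\mathcal V=0$ and without critical points. Each sublevel set lies in a translate of $\mathcal D$.*

Up to an additive constant, every potential in Theorem 4.8 of [GZ] satisfies Hypotheses 4.2. The sublevel condition is Hypothesis 4.5 of that paper.

**Theorem 4.3.** *Hypotheses 4.2 imply Hypotheses 4.1. Under Hypotheses 4.1 there is a canonical $C^m$ diffeomorphism*
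$$\mathbb R^n\times\operatorname{dom}\mathcal V\ \longrightarrow\ \{P\in\mathbb R^n:P_n>0\}\times\mathbb R^n,\qquad (p,q)\mapsto(P,Q),$$
*such that $H=|P|^2/2$. It is analytic if $\mathcal V$ is. In particular, (1.1) takes the form (1.3), and $P_1,\dots,P_n$ are first integrals, everywhere independent and in involution.*

Since (1.3) has no equilibria when $P_n>0$, the absence of critical points is necessary. We turn to part II.

**Hypothesis 4.4.** *For every compact $K\subset\mathcal D^\circ$ and every integer $0\le i\le m$, the function $t^i\sup_{\xi\in K}\|D^{i+1}\mathcal V(t\xi)\|$ is integrable at $t=+\infty$.*

**Proposition 4.5.** *Under Hypotheses 4.2 and 4.4 the set $\mathcal M$ is open. On it the components of $p_\infty$ are $C^m$, independent and in involution. For (2.1) they are analytic.*

**Hypotheses 4.6.** *$\mathcal V$ has the form (1.2), where the nonzero vectors $v_\alpha$ generate the proper cone $\mathcal C$. Each $f_\alpha$ is defined on $\mathbb R$ or on $]0,+\infty[$, and*
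$$f_\alpha'<0,\qquad \sup f_\alpha=+\infty,\qquad\inf f_\alpha=0.\tag{4.2}$$
*All the $f_\alpha$ are convex on some half-line $[a,+\infty[$ with $a\ge1$.*

For $w\in\partial\mathcal D$ put $A(w)=\{\alpha:w\cdot v_\alpha=0\}$. For such a set $A$ define
$$B(A)=\{\beta\notin A: v_\beta\cdot v_\alpha<0\text{ for some }\alpha\in A\},\qquad \phi_A(t)=1+\sum_{\beta\in B(A)}\int_a^t f_\beta(x)\,dx .$$

**Hypothesis 4.7.** *Each set $A=A(w)$ contains an index $\alpha$ such that, for all $R\ge a$,*
$$\sup_{t\ge a}\ \frac1{\phi_A(t)}\int_a^{\infty}\min(t,\sigma)\,\bigl|f_\alpha'(R\phi_A(\sigma))\bigr|\,d\sigma=+\infty .\tag{4.3}$$

**Theorem 4.8.** *Under Hypotheses 4.6 and 4.7 every orbit is regular. If Hypothesis 4.4 also holds, the system is $C^m$-integrable via asymptotic velocities. The finite sums of [GZ, Theorem 4.8] satisfy all these hypotheses, even when condition (4.18) of that paper is dropped.*

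For part III, let $\mathcal V$ be given by (2.1). An *edge* is a unit vector $e$ on an extreme ray of $\mathcal C$. Put
$$r(e)=\min\{r_\alpha: v_\alpha\in\mathbb R_+e\},\qquad s(e)=\min\{r_\beta: v_\beta\notin\mathbb R_+e,\ v_\beta\cdot e\ne0\},$$
with $\min\emptyset=+\infty$. The edge is *weak* if
$$s(e)\le\frac{r(e)}{r(e)+2}.$$
For a weak edge set
$$Z_e=\{\beta:r_\beta=s(e),\ v_\beta\cdot e\neq0\},\qquad G_e=\{w\in\mathcal D: w\cdot e=0,\ w\cdot v_\beta>0\ \ \forall\beta\in Z_e\},$$
$$\kappa_e(w)=-s(e)\sum_{\beta\in Z_e}\frac{c_\beta\,v_\beta\cdot e}{(w\cdot v_\beta)^{s(e)+1}},\qquad w\in G_e .$$
Thus $\kappa_e(w)\,t^{-s(e)-1}$ is the leading force that presses a particle at $tw$ against the wall $q\cdot e=0$. A weak edge is *trapping* if $\kappa_e>0$ somewhere on $G_e$. It is *releasing* if $\kappa_e<0$ everywhere on $G_e$.

**Theorem 4.9.** *For the potential (2.1):*

1. *If all weak edges are releasing, every orbit is regular, and the system is analytically integrable via asymptotic velocities.*
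2. *If all weak edges with $s(e)\le1/2$ are releasing, almost every orbit is regular.*
3. *If there is a trapping edge, some orbit is irregular, and the system is not integrable via asymptotic velocities.*
4. *If there is a trapping edge with $s(e)\le1/2$, then $p_\infty\cdot e=0$ on a nonempty open set.*

Call a weak edge *obtuse* if $v_\beta\cdot e<0$ for some $\beta\in Z_e$. This does not depend on the couplings $c_\alpha$.

**Corollary 4.10.** *Fix the $v_\alpha$ and the $r_\alpha$.*

1. *The system is integrable via asymptotic velocities for all couplings if and only if there is no obtuse weak edge.*
2. *Almost every orbit is regular for all couplings if and only if there is no obtuse weak edge with $s(e)\le1/2$.*

*If the $v_\alpha$ are linearly independent, both equivalences hold for each single choice of couplings. In general, for almost all couplings every weak edge is trapping or releasing.*

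For fixed couplings, Theorem 4.9 leaves undecided only the borderline case $\max_{G_e}\kappa_e=0$. Our last statement allows perturbations that need not be small.

**Theorem 4.11.** *Assume Hypotheses 4.2, and let $b$ be as in Hypotheses 4.1. Let $W\in C^{m+1}$ have compact support in $\operatorname{dom}\mathcal V$, and suppose that $\nabla(\mathcal V+W)\cdot b<0$. Then a global canonical $C^m$ diffeomorphism conjugates the flows of $\mathcal V+W$ and $\mathcal V$ and preserves $p_\infty$. Hence the preceding conclusions persist in the class $C^m$.*

## 5. Turning Points and Normal Form

**Proof of Theorem 4.3.** *Step 1: Hypotheses 4.2 imply 4.1.* The potential weakly decreases along directions in $\mathcal D$. As its sublevel sets are closed, $\operatorname{dom}\mathcal V+\mathcal D\subset\operatorname{dom}\mathcal V$. Let $S$ be the span of $\mathcal C$. Since $S^\perp\subset\mathcal D$, the potential is invariant under translations in $S^\perp$.

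The relative interior of $\mathcal C$ meets $\mathcal D^\circ$. Otherwise separation gives $z\ne0$ with $z\cdot v\ge0\ge z\cdot w$ for all $v\in\mathcal C$ and $w\in\mathcal D$. Then $z\in\mathcal D$, so $z\cdot z\le0$, which is absurd. Take a unit vector $b$ in the intersection.

Since $b\in\mathcal D^\circ$ and the force does not vanish, $-\nabla\mathcal V\cdot b>0$. Since $b$ is relatively interior to $\mathcal C$, there is $\varepsilon>0$ with $b\cdot w\ge\varepsilon|w|$ on $\mathcal D\cap S$. So the set of points $q$ in (4.1) is compact modulo $S^\perp$, and (4.1) follows.

Given $q\in\mathbb R^n$ and $\tilde q\in\operatorname{dom}\mathcal V$, we have $q+\lambda b\in\tilde q+\mathcal D$ for large $\lambda$. This point lies in the domain, and $\mathcal V(q+\lambda b)\le\mathcal V(\tilde q)$. That gives condition 2.

*Step 2: a global section.* Assume Hypotheses 4.1. Choose orthonormal coordinates with $b$ as last basis vector, and write $q=(q',q_n)$, $p=(p',p_n)$. By (4.1), $\dot p_n>0$.

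If $p_n\le0$ for all $t\ge0$, then $q_n(t)\le q_n(0)$. Now (4.1) gives $\dot p_n\ge\varepsilon>0$, a contradiction. By time reversal, $p_n\ge0$ for all $t\le0$ is impossible too.

Hence every orbit crosses $\Sigma=\{p_n=0\}$ exactly once, and transversally. The map $(\tau,\zeta)\mapsto\Phi^\tau(\zeta)$ is therefore a bijective local diffeomorphism from $\mathbb R\times\Sigma$ onto the phase space.

*Step 3: coordinates.* For each $q'$ the function $\mathcal V(q',\cdot)$ is defined on an interval unbounded above, has negative derivative, and tends to $0$ at $+\infty$. It tends to $+\infty$ at the left end. For a finite end this follows from the closedness of the sublevel sets, and for an infinite end from (4.1).

Thus $(p',q',H)$ maps $\Sigma$ diffeomorphically onto $\{H>|p'|^2/2\}$. Let $p_*,q_*\in\mathbb R^{n-1}$ be the values of $p',q'$ where the orbit crosses $\Sigma$, and let $\tau$ be the time elapsed since the crossing. Then $(p_*,q_*,H,\tau)$ are global coordinates, subject only to $H>|p_*|^2/2$.

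The form $\omega=dp\wedge dq$ is invariant under the flow and restricts to $dp'\wedge dq'$ on $\Sigma$. Its contraction with the vector field $\partial_\tau$ is $-dH$. Therefore
$$\omega=dp_*\wedge dq_*+dH\wedge d\tau .$$
Define
$$P=\Bigl(p_*,\sqrt{2H-|p_*|^2}\Bigr),\qquad Q=(q_*,0)+\tau P .$$
This is a diffeomorphism onto $\{P_n>0\}\times\mathbb R^n$, with $H=|P|^2/2$, and
$$dP\wedge dQ=dp_*\wedge dq_*+(P\cdot dP)\wedge d\tau=\omega .$$
We used only the flow and the inverse function theorem. So the map is $C^m$, and it is analytic if $\mathcal V$ is. ∎

Finite sums satisfying (4.2) obey Hypotheses 4.2. Indeed, on a sublevel set each $q\cdot v_\alpha$ is bounded below by a point of $\operatorname{dom}f_\alpha$. Also, the force has positive scalar product with any vector of $\mathcal D^\circ$. This proves Example a).

**Proof of Theorem 4.11.** Hypotheses 4.1 hold for $\mathcal V+W$, by compactness on the support of $W$ and unchanged elsewhere. Choose $c$ with $q\cdot b\le c$ on that support. The two flows agree on the forward invariant open set $\{p\cdot b>0,\ q\cdot b>c\}$, and by Step 2 every orbit of either flow enters it.

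Hence $\Phi_{\mathcal V}^{-t}\circ\Phi_{\mathcal V+W}^{t}$ is, near each point, independent of $t$ for large $t$. Its limit is the required map. Exchanging the two flows gives the inverse. ∎

## 6. Smoothness and Asymptotic Regularity

**Proof of Proposition 4.5.** Let $(\bar p(t),\bar q(t))$ be a regular orbit with asymptotic velocity $w$. Let $K\subset\mathcal D^\circ$ be a closed ball with centre $w$ and radius $3\delta$. Choose $T\ge1$ so large that $tK\subset\operatorname{dom}\mathcal V$ and $|\bar q(t)/t-w|<\delta$ for $t\ge T$, and
$$\int_T^\infty t\sup_{\xi\in K}\|D^2\mathcal V(t\xi)\|\,dt\le\tfrac13 .$$

Let $X$ be the Banach space of continuous maps $[T,\infty[\to\mathbb R^n$ having a limit at infinity, with the sup norm. If $(q_T,\nu)\in\mathbb R^n\times X$ is $\delta$-close to $(\bar q(T),\bar p)$, then $q(t)=q_T+\int_T^t\nu$ lies in $tK$. Put
$$\Gamma(q_T,\nu)(t)=\int_T^t\nabla\mathcal V(q(\sigma))\,d\sigma .$$
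The $i$-th differential of the integrand with respect to $(q_T,\nu)$ is bounded by a constant times the function in Hypothesis 4.4. By dominated convergence $\Gamma$ is $C^m$ into $X$, and $\|\partial_\nu\Gamma\|\le1/3$.

The equation of motion with data $(p_T,q_T)$ at time $T$ is $\nu+\Gamma(q_T,\nu)=p_T$. By the implicit function theorem its solution $\nu\in X$ is a $C^m$ function of the data near $(\bar p(T),\bar q(T))$. So $p_\infty=\nu(\infty)$ is $C^m$ there, and $\mathcal M$ is open.

Moreover $\|\partial p_\infty/\partial p_T-I\|\le1/2$, which gives independence. The derivatives of $\nu$ with respect to the data belong to $X$, so $Dp(t)\to Dp_\infty$. The identities $\{p_i(t),p_j(t)\}=0$ therefore pass to the limit. Composing with $\Phi^T$ returns to the initial data.

For (2.1), the same bounds hold for complex $(q_T,\nu)$, because $\operatorname{Re}q(t)\in tK$. Then $\Gamma$ is holomorphic and $p_\infty$ is analytic. ∎

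Now assume Hypotheses 4.6 and fix an orbit, with $w=p_\infty$. Constants $C$ may change from line to line. Put
$$x_\gamma=q\cdot v_\gamma,\qquad F_\gamma=|f'_\gamma(x_\gamma)|,\qquad I_\gamma(t)=\int_t^\infty F_\gamma,\qquad J_\gamma(t)=\int_0^tI_\gamma=\int_0^\infty\min(t,\sigma)F_\gamma(\sigma)\,d\sigma .$$
These integrals are finite. Indeed, for $b\in\mathcal D^\circ$ the bounded function $p\cdot b$ has derivative $\sum F_\gamma\,v_\gamma\cdot b$, and all $v_\gamma\cdot b$ are positive. We have
$$p(t)=w-\sum_\gamma I_\gamma(t)v_\gamma,\qquad q(t)=q(0)+tw-\sum_\gamma J_\gamma(t)v_\gamma .\tag{6.1}$$
Each $x_\gamma$ is bounded below by conservation of energy, so $w\in\mathcal D$.

**Lemma 6.1.** *If the orbit is irregular and $A=A(w)$, then for all $\alpha\in A$ and $t\ge a$*
$$x_\alpha(t)\le C\phi_A(t),\qquad J_\alpha(t)\le C\phi_A(t).$$

**Proof.** Put $u=\sum_{\alpha\in A}J_\alpha v_\alpha$. Scalar multiplication by $b\in\mathcal D^\circ$ gives $\sum_AJ_\alpha\le C|u|$. Since $|u|^2=\sum_AJ_\alpha\,u\cdot v_\alpha$, it follows that
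$$|u|+\sum_{\alpha\in A}J_\alpha\le C\max_{\alpha\in A}\,(u\cdot v_\alpha)^+ .\tag{6.2}$$
By (6.1), for $\alpha\in A$,
$$x_\alpha+u\cdot v_\alpha=x_\alpha(0)-\sum_{\beta\notin A}J_\beta\,v_\beta\cdot v_\alpha .\tag{6.3}$$

For $\beta\notin A$ there is $\delta\in\,]0,1]$ with $x_\beta(t)\ge\delta t$ for large $t$. Convexity then gives $I_\beta(t)\le f_\beta(\delta t)/\delta$. Hence $J_\beta\le C\phi_A$ for $\beta\in B(A)$.

Only those $\beta$ contribute positively to the right side of (6.3), which is therefore at most $C\phi_A$. As $x_\alpha$ is bounded below, $u\cdot v_\alpha\le C\phi_A$. Now (6.2) bounds $|u|$ and $J_\alpha$, and (6.3) bounds $x_\alpha$. ∎

**Proof of Theorem 4.8.** Suppose an orbit is irregular, and take $\alpha$ as in Hypothesis 4.7. By the lemma, $x_\alpha\le R\phi_A$ for some $R\ge a$. Therefore
$$F_\alpha(\sigma)\ge C^{-1}|f_\alpha'(R\phi_A(\sigma))|\qquad(\sigma\ge a).$$
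When $x_\alpha\ge a$ this follows from convexity. When $x_\alpha\le a$ it holds because $x_\alpha$ then lies in a compact subset of $\operatorname{dom}f_\alpha$. So the integral in (4.3) is at most $CJ_\alpha(t)\le C\phi_A(t)$, a contradiction. The second assertion follows from Proposition 4.5.

It remains to check the finite sums of [GZ]. There the derivatives of $f_\alpha$ alternate in sign on $[a,+\infty[$, and the last one is monotone. Taylor's formula, expanded about a large point and evaluated at $a$, has only nonnegative terms. It gives
$$\int_a^\infty(x-a)^i|f_\alpha^{(i+1)}(x)|\,dx\le i!\,f_\alpha(a),\qquad 0\le i\le m .$$
Each $|f_\alpha^{(i+1)}|$ is monotone and integrable, hence decreasing. Hypothesis 4.4 follows.

If there are no obtuse angles, or if all $f_\alpha$ are integrable at infinity, then $\phi_A$ is bounded. In that case the integral in (4.3) is infinite.

Finally, let $f_\alpha=c_\alpha f$ with $\phi_A$ unbounded. Then $\phi_A(t)\asymp\int_a^tf$ and $\phi_A(t)=o(t)$. Given $\varepsilon\in\,]0,1[$, we have $R\phi_A(\sigma)\le\varepsilon\sigma$ for $\sigma\ge\sigma_0$. The integral in (4.3) is then at least
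$$c_\alpha\int_{\sigma_0}^t\!\int_\tau^\infty|f'(\varepsilon\sigma)|\,d\sigma\,d\tau\ \ge\ \frac{c_\alpha}{\varepsilon}\int_{\sigma_0}^tf .$$
Since $\varepsilon$ is arbitrary, (4.3) holds. ∎

In Example d), Hypothesis 4.4 follows from $|f_\alpha^{(i+1)}(x)|\le Cx^{-i-1}(\ln x)^{-\rho_\alpha-1}$ for large $x$. If $B(A)$ is empty, (4.3) holds as above. Otherwise choose $\beta\in B(A)$ with least exponent, and $\alpha\in A$ with $v_\alpha\cdot v_\beta<0$. Then $\phi_A\asymp t(\ln t)^{-\rho_\beta}$. The range $\sigma\ge t$ alone makes the quotient in (4.3) at least $C^{-1}(\ln t)^{2\rho_\beta-\rho_\alpha}$, which is unbounded.

## 7. Inverse Powers

**Proof of Theorem 4.9, part 1.** Consider an irregular orbit, with $w=p_\infty$ and $A=A(w)$. Let $L$ be the span of the $v_\alpha$ with $\alpha\in A$, and put
$$s=\min\{r_\beta:\beta\notin A,\ v_\beta\not\perp L\}.$$
If $s\ge1$, including $s=+\infty$, Lemma 6.1 gives $x_\alpha=O(\ln t)$. Then $F_\alpha$ is not integrable, which is impossible. So $s<1$, and
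$$x_\alpha\le Ct^{1-s},\qquad J_\alpha\le Ct^{1-s}\qquad(\alpha\in A).\tag{7.1}$$
The first bound gives $J_\alpha(t)\ge t\int_t^{2t}F_\alpha\ge C^{-1}t^{2-(1-s)(r_\alpha+1)}$. Comparing with the second, we obtain
$$s\le\frac{r_\alpha}{r_\alpha+2}\qquad\text{for all }\alpha\in A.\tag{7.2}$$

Let $Z=\{\beta\notin A:r_\beta=s\}$ and $g=s\sum_{\beta\in Z}c_\beta(w\cdot v_\beta)^{-s-1}v_\beta$. Since $x_\beta\sim t\,w\cdot v_\beta$ for $\beta\notin A$, equation (6.3) becomes
$$x_\alpha+u\cdot v_\alpha=-\frac{g\cdot v_\alpha}{s(1-s)}\,t^{1-s}+o(t^{1-s}),\qquad\alpha\in A.\tag{7.3}$$

The face $\mathcal C\cap w^\perp$ is generated by the edges of $\mathcal C$ that it contains, and these span $L$. Call such an edge $e$ *active* if $v_\beta\cdot e\ne0$ for some $\beta\in Z$. At least one edge is active, by the definition of $s$. By (7.2), an active edge has $s(e)=s$ and is weak. Moreover $w\in G_e$ and $g\cdot e=-\kappa_e(w)$. The other edges of the face have $g\cdot e=0$.

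Suppose all active edges are releasing. Then $g\cdot v_\alpha\ge0$ for all $\alpha\in A$, with strict inequality for some $\alpha$. Since $x_\alpha>0$, (7.3) and (6.2) give $u=o(t^{1-s})$. Now (7.3) makes some $x_\alpha$ negative for large $t$, a contradiction. We have proved:

$(*)$ *For every irregular orbit there is a weak edge $e$, not releasing, with $s(e)=s$.*

Part 1 follows from $(*)$ and Proposition 4.5. ∎

**Proof of part 2.** There are finitely many sets $A$, so fix one that occurs for an irregular orbit. By $(*)$, its exponent satisfies $1/2<s<1$. Write $q=x+z$ with $x\in L$ and $z\in L^\perp$.

For $\alpha\in A$ we have $I_\alpha(t)\le J_\alpha(t)/t\le Ct^{-s}$. For $\beta\notin A$ with $v_\beta\not\perp L$ we have $I_\beta\le Ct^{-s}$ directly. By (6.1) and (7.1), each irregular orbit with this $A$ therefore satisfies, for some integer $M$ and all $t\ge M$,
$$|x|\le Mt^{1-s},\quad|\dot x|\le Mt^{-s},\quad|z|\le Mt,\quad|\dot z|\le M,\quad q\cdot v_\beta\ge t/M\ \ (\beta\notin A).\tag{7.4}$$
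Let $N_M$ be the closed set of initial data satisfying (7.4). It suffices to show that $N_M$ has measure zero.

Take two orbits from $N_M$, and put $\Delta=z-\tilde z$ and $\eta=\min_\gamma r_\gamma$. Only the terms $\beta\notin A$ act on $z$, and those that depend on $x$ have $r_\beta\ge s$. The mean value theorem gives
$$|\ddot\Delta|\le Ct^{-2-\eta}|\Delta|+Ct^{-1-2s},$$
with $C$ independent of the two orbits. Fix $T\ge M$ with $CT^{-\eta}/\eta\le1/2$. If $\dot\Delta(t_1)=0$ for some $t_1>T$, two integrations give
$$\sup_{[T,t_1]}|\Delta|\le2MT+\int_T^{t_1}t|\ddot\Delta|\,dt\le2MT+\frac12\sup_{[T,t_1]}|\Delta|+C\int_T^\infty t^{-2s}\,dt .$$
The last integral is finite because $s>1/2$. So $|\Delta(t_1)|$ has a bound independent of $t_1$.

Thus the slices of $\Phi^{t_1}(N_M)$ at fixed $(x,\dot x,\dot z)$ have uniformly bounded diameter. By Liouville's theorem, Fubini's theorem and (7.4),
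$$\operatorname{meas}N_M=\operatorname{meas}\Phi^{t_1}(N_M)\le C\,t_1^{(1-2s)\dim L}.$$
Letting $t_1\to\infty$ completes the proof. ∎

**Proof of parts 3 and 4.** Let $e$ be trapping. Put $s=s(e)$, $\lambda=s(1-s)$, $A=\{\alpha:v_\alpha\in\mathbb R_+e\}$, and $d_\alpha=c_\alpha|v_\alpha|^{-r_\alpha}$ for $\alpha\in A$.

Choose $w\in G_e$ with $\kappa:=\kappa_e(w)>0$. Every extreme ray of a polyhedral cone is exposed, so after a small change of $w$ we may assume $A(w)=A$. Multiplying $w$ by a small factor makes $\kappa$ as large as we please. With $Y=\kappa/\lambda$, we arrange that
$$Y>2,\qquad\kappa>1+\lambda+\sum_Ad_\alpha r_\alpha,\qquad E_*:=(\kappa/2-1)Y>2\kappa+4+\sum_Ad_\alpha .\tag{7.5}$$

*Rescaling.* We start the orbits at a large time $T$. Write $q=t^{1-s}y\,e+z$ with $z\perp e$, put $\xi=q/t$, and let a prime denote $t\,d/dt$. The $e$-component of the equation of motion is
$$y''+(1-2s)y'=\lambda y-k+\sum_Ad_\alpha r_\alpha t^{-\mu_\alpha}y^{-r_\alpha-1},\tag{7.6}$$
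where
$$\mu_\alpha=(1-s)r_\alpha-2s,\qquad k=-\sum_{\beta\notin A}c_\beta r_\beta(v_\beta\cdot e)\,t^{s-r_\beta}(\xi\cdot v_\beta)^{-r_\beta-1}.$$
Weakness of $e$ means that all $\mu_\alpha\ge0$.

Let $\eta$ be the least of the $r_\gamma$ and of the positive differences $r_\beta-s$, so that $0<\eta\le s<1$. Fix a closed ball $\mathcal B$ around $w$ on which $\xi\cdot v_\beta>0$ for all $\beta\notin A$. Terms of $k$ with $r_\beta<s$ vanish. So, while $\xi\in\mathcal B$,
$$|k-\kappa|\le C(t^{-\eta}+|\xi-w|),\qquad|k'|\le C(t^{-\eta}+|\xi'|),\qquad|\ddot z|\le Ct^{-1-\eta}.\tag{7.7}$$
From here on, constants do not depend on $T$ or on the orbit.

*Motion along the wall.* Take data with
$$|z(T)-Tw|<1,\qquad|T\dot z(T)-Tw|<1 .\tag{7.8}$$
As long as $\xi\in\mathcal B$ and $y\le2Y$, integrating $\frac d{dt}(t\dot z-z)=t\ddot z$ gives $|t\dot z-z|\le Ct^{1-\eta}$. Hence
$$|(z/t)'|\le Ct^{-\eta},\qquad|\xi-w|\le CT^{-\eta}.\tag{7.9}$$
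For large $T$ this keeps $\xi$ in the interior of $\mathcal B$. Therefore (7.7), (7.9) and $|k-\kappa|<1$ hold as long as $y\le2Y$. If $y\le2Y$ forever, then $p_\infty\cdot e=\lim t^{-s}y=0$.

*Part 3.* We use Ważewski's shooting argument. Take $z(T)=Tw$, $\dot z(T)=w$, $y'(T)=0$ and $y(T)=\theta\in[1,2Y]$. As long as $y$ has stayed in $[1,2Y]$, (7.5) and (7.6) show that
$$y=1,\ y'=0\ \Rightarrow\ y''<0,\qquad\qquad y=2Y,\ y'=0\ \Rightarrow\ y''>0 .$$
So an orbit that reaches an end of this interval crosses it.

Let $\Theta_+$ be the set of $\theta$ for which $y(t_1)>2Y$ at some $t_1$, with $y>1$ on $[T,t_1]$. Let $\Theta_-$ be the set for which $y(t_1)<1$ at some $t_1$, with $y<2Y$ on $[T,t_1]$. These sets are relatively open and disjoint, and they contain $2Y$ and $1$ respectively. By connectedness some $\theta$ lies in neither. Its orbit never reaches an end of the interval, so it is irregular.

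*Part 4.* Let $s\le1/2$, and define
$$\mathcal E=\tfrac12y'^2+ky-\tfrac\lambda2y^2+\sum_Ad_\alpha t^{-\mu_\alpha}y^{-r_\alpha}.$$
By (7.6),
$$\mathcal E'=-(1-2s)y'^2+k'y-\sum_A\mu_\alpha d_\alpha t^{-\mu_\alpha}y^{-r_\alpha}\le k'y .$$
Consider the nonempty open set of data satisfying (7.8), $1<y(T)<2$ and $|y'(T)|<1$. By (7.5), $\mathcal E(T)<E_*-1$ there.

Suppose there is a first time $t_1$ at which $y=Y$ or $\mathcal E=E_*$. On $[T,t_1]$ we have
$$ky-\tfrac\lambda2y^2\ge(\kappa/2-1)y\ge0,\tag{7.10}$$
so $|y'|\le\sqrt{2E_*}$. The $e$-component of $\xi'$ is $t^{-s}(y'-sy)$. Together with (7.9) and (7.7), this gives $|k'|\le Ct^{-\eta}$. For large $T$ it follows that
$$\mathcal E(t_1)\le\mathcal E(T)+CT^{-\eta}<E_* .$$
But $y(t_1)=Y$ would force $\mathcal E(t_1)\ge E_*$, by (7.10). So no such $t_1$ exists, and $p_\infty\cdot e=0$ on the whole open set. ∎

**Proof of Corollary 4.10.** A weak edge that is not obtuse is releasing for all couplings. Let $e$ be an obtuse weak edge, with $\beta\in Z_e$ and $v_\beta\cdot e<0$. Then $e$ is trapping when $c_\beta$ is large. If the $v_\alpha$ are independent, it is trapping for all couplings: choose $w\in G_e$ with $w\cdot v_\beta$ small and the other nonzero products equal to $1$. The equivalences now follow from Theorem 4.9.

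Finally, $\kappa_e(w)$ is strictly increasing in $c_\beta$. With the other couplings fixed, at most one value of $c_\beta$ makes $e$ neither trapping nor releasing. Fubini's theorem gives the last assertion. ∎

Condition (2.2) excludes obtuse weak edges, and exponents above $1/2$ exclude weak edges with $s(e)\le1/2$. This proves Example b). In Example c) the two vectors are independent and form an obtuse angle, so the table follows from the corollary.

## 8. References

[DG] Dereziński, J., & Gérard, C. (1997). *Scattering Theory of Classical and Quantum N-Particle Systems.* Springer.

[FKM] Féjoz, J., Knauf, A., & Montgomery, R. (2021). *Classical n-body scattering with long-range potentials.* arXiv:2103.13717.

[Gu1] Gutkin, E. (1985). *Integrable Hamiltonians with exponential potentials.* Physica D 16, 398–404.

[Gu2] Gutkin, E. (1988). *Regularity of scattering trajectories in classical mechanics.* Comm. Math. Phys. 119, 1–12.

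[GZ] Gorni, G., & Zampieri, G. (1990). *Liouville-Arnold integrability for scattering under cone potentials.* In Nonlinear Evolution Equations and Dynamical Systems, Springer, 173–180. arXiv:1204.1716.

[GZ1] Gorni, G., & Zampieri, G. (1990). *Complete integrability for Hamiltonian systems with a cone potential.* J. Differential Equations. arXiv:1204.1638.

[GZ2] Gorni, G., & Zampieri, G. (1990). *Reducing scattering problems under cone potentials to normal form by global canonical transformations.* J. Differential Equations. arXiv:1204.1640.

[GZ3] Gorni, G., & Zampieri, G. (1991). *A class of integrable Hamiltonian systems including scattering of particles on the line with repulsive interactions.* Differential Integral Equations 4, 305–329. arXiv:1204.1713.

[He] Herbst, I. (1974). *Classical scattering with long range forces.* Comm. Math. Phys. 35, 193–214.

[Hu] Hubacher, A. (1989). *Classical scattering theory in one dimension.* Comm. Math. Phys. 123, 353–375.

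[MNO] Moauro, V., Negrini, P., & Oliva, W. M. (1991). *Analytic integrability for a class of cone potential Hamiltonian systems.* J. Differential Equations 90, 61–70.

[OC] Oliva, W. M., & Castilla, M. S. A. C. *On a class of $C^\infty$-integrable Hamiltonian systems.* Proc. Roy. Soc. Edinburgh Sect. A.

[Y] Yafaev, D. (1993–1994). *New channels in three-body long-range scattering.* Séminaire Équations aux dérivées partielles (Polytechnique), exposé 14. See also *Scattering theory in quantum mechanical problems*, arXiv:2205.13204.
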